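\documentclass[12pt]{article}

\usepackage[numbers]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[most]{tcolorbox}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage[a4paper,margin=1.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\OPT}{\texttt{OPT}}
\SetKwFunction{FGreedy}{GreedyTree}
\SetKwProg{Fn}{Procedure}{:}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Greedy Average Case Graph Searching with Non-Uniform Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A target is hidden at a vertex of a graph $G$. Querying a vertex $v$ has a cost, and either confirms that $v$ is the target or names the component of $G-v$ in which the target lies. We look for a strategy of small weighted average cost.

For trees with costs independent of the target, Szyfelbein gave a $(4+\epsilon)$-approximation running in $O(n^4/\epsilon^2)$ time, built on a bicriteria approximation scheme for weighted separators. We show that no separator has to be computed. Always querying the vertex that is guaranteed to discard the most weight per unit of cost gives a $4$-approximation in $O(n^2)$ time. The proof consists of a union bound and a telescoping sum.

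We also give short proofs of two other results of the same paper: the $O(\sqrt{\log n})$-approximation for general graphs, with a smaller constant, and the $2$-approximation for trees with monotone target-dependent costs, in both the average and the worst case.
\end{abstract}

\section{Introduction}

Binary search extends from paths to any connected graph $G$. A searcher has to locate an unknown \textit{target} vertex $x$ and maintains a connected \textit{candidate set} $H$, initially $V(G)$. A \textit{query} to $v\in H$ ends the search if $v=x$. Otherwise $H$ is replaced by the component of $H-v$ containing $x$. A strategy is described by a \textit{decision tree}: a decision tree for $H$ has a root $r\in H$, below which hangs one decision tree for each component of $H-r$.

Each vertex $x$ has a \textit{weight} $w(x)\in\mathbb{N}$, and a query to $v$ has \textit{cost} $c(v,x)\in\mathbb{N}$ when the target is $x$. Zero values are allowed. For a decision tree $D$, let $c_G(D,x)$ be the sum of $c(v,x)$ over the ancestors $v$ of $x$ in $D$, including $x$ itself.

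\begin{tcolorbox}[colback=white, title=Graph Search Problem (GSP), fonttitle=\bfseries]
\textbf{Input:} A connected graph $G$ on $n$ vertices, costs $c$ and weights $w$.

\textbf{Output:} A decision tree $D$ for which $c_G(D)=\sum_{x\in V(G)}w(x)\cdot c_G(D,x)$ is smallest.
\end{tcolorbox}

The restriction to trees is the \textit{Tree Search Problem}. In the \textit{worst-case} variant, the objective is $\max_x c_G(D,x)$. We treat two cost models from \cite{Szy26}:
\begin{itemize}
\item \textbf{Target-independent costs:} $c(v,x)=c(v)$ for all $v,x$.
\item \textbf{Monotone costs:} $G$ is a tree, and $c(u,x)\le c(v,x)$ whenever $u$ lies on the path $P_{v,x}$ from $v$ to $x$.
\end{itemize}

\subsection{Motivations and Applications}

Decision trees of this kind model fault location, elimination orderings and hierarchical clustering; see \cite{Szy26} for references. Weights express that some targets are more likely than others, and costs express that some tests are more expensive than others. With unit costs on a tree, a one-line rule performs well: query a weighted centroid. It is natural to ask for an equally simple rule, with a simple analysis, when the costs vary.

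\subsection{Related work}

\subsubsection{Vertex queries, non-uniform costs}

The closest work is that of Szyfelbein \cite{Szy26} (see also the earlier \cite{Szy25}). For target-independent costs it shows that the Tree Search Problem is NP-hard and has a $(4+\epsilon)$-approximation running in $O(n^4/\epsilon^2)$ time. The proof has three stages: a pseudopolynomial dynamic program for minimum-cost balanced separators, a rounding of the weights that turns it into a bicriteria FPTAS, and a level-by-level charging argument. We are not aware of another proof.

For general graphs, \cite{Szy26} turns an $f_n$-approximation for min-ratio vertex cuts into an approximation of ratio about $11.89f_n$. For monotone costs it obtains a $2$-approximation, by rounding a linear program to a pseudo-separator assignment and then converting this assignment into a decision tree.

\subsubsection{Vertex queries, uniform costs}

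On trees, the centroid rule is a $2$-approximation \cite{BGKK23}. Golinsky obtained the same ratio by \textit{root rounding} of a linear program; see the account by Sadeh, Kaplan and Zwick \cite{SKZ25}. A closely related program is used for hub labeling in \cite{AMO17}. Section~\ref{sec:monotone} uses Golinsky's rounding rule. Our only contribution there is to observe that the rule also handles monotone costs.

\subsubsection{Edge queries and greedy ratio rules}

Choosing the best ratio of progress to cost is a classical idea. It gives a $4$-approximation for min-sum set cover \cite{FLT04}, and it underlies Dasgupta's recursive sparsest cut algorithm for hierarchical clustering \cite{Das16}, an edge-query analogue of GSP. Charikar and Chatziafratis \cite{CC17} showed that this algorithm loses only a constant factor over its cut subroutine, and Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu \cite{CKMM19} obtained the constant $27/4$. Our Lemma~\ref{lem:charge} is a vertex-by-vertex form of the charging used in \cite{CC17,CKMM19,Szy26}.

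\subsection{Organization of the paper and our results}

Section~\ref{sec:notions} fixes notation and proves the charging lemma.

Section~\ref{sec:trees} proves the main result, a $4$-approximation in $O(n^2)$ time for trees with target-independent costs. It implies the $(4+\epsilon)$-approximation theorem of \cite{Szy26} for every $\epsilon>0$. The simplification comes from Lemma~\ref{lem:subadd}: in a tree, a set of queries makes no more progress than its members make separately. Hence some single vertex is as cost-effective as any separator, and both the dynamic program and the rounding become unnecessary. The proof uses no outside result.

Sections~\ref{sec:graphs} and~\ref{sec:monotone} are not needed for the main result. The former obtains the ratio $6.75f_n$ for general graphs from the same charging lemma. The latter proves the $2$-approximation for monotone costs under both objectives. We do not revisit the hardness results or the parametrized FPTAS of \cite{Szy26}.

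\section{Notions and Preliminaries}\label{sec:notions}

We identify an induced subgraph with its vertex set, and write $H-S$ for the family of components left after deleting $S$ from $H$. Weights and target-independent costs of sets are sums over their elements. The optimal cost is denoted by $\OPT(G)$.

For a decision tree $D$, let $G_{D,v}$ be the candidate set at the moment when $v$ is queried. It consists of $v$ and its descendants in $D$.

\begin{lemma}\label{lem:first}
Every nonempty connected set $K$ contains a vertex $u$ with $K\subseteq G_{D,u}$.
\end{lemma}
\begin{proof}
Take the deepest $u$ with $K\subseteq G_{D,u}$. If $u\notin K$, then $K$ lies in one component of $G_{D,u}-u$. This component is the candidate set of a child of $u$, a contradiction.
\end{proof}

Until the end of Section~\ref{sec:graphs}, costs are target-independent. The query to $v$ is paid for exactly by the targets in $G_{D,v}$, so
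\begin{equation}\label{eq:cost}
c_G(D)=\sum_{v}c(v)\cdot w(G_{D,v}).
\end{equation}

\subsection{Separators and progress}

For a connected set $H$ and $S\subseteq H$, the \textit{progress} of $S$ is the weight that querying $S$ is certain to discard:
$$
\Delta_H(S)=w(H)-\max_{K\in H-S}w(K).
$$
The maximum of the empty family is $0$, and we write $\Delta_H(v)$ for $\Delta_H(\{v\})$.

Our algorithms for target-independent costs follow one \textit{recursive scheme}, first called on $V(G)$. A call on $H$ selects a nonempty set $S_H\subseteq H$ and queries vertices of $S_H$ for as long as the candidate set contains one. If the target has not been found, the candidate set is then a component of $H-S_H$, and the scheme is called on it. Every vertex $v$ belongs to exactly one set $S_H$, and for this set $G_{D,v}\subseteq H$. Hence there are at most $n$ calls, and by \eqref{eq:cost} the resulting decision tree satisfies
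\begin{equation}\label{eq:scheme}
c_G(D)\le\sum_{\text{calls }H}w(H)\cdot c(S_H).
\end{equation}

\subsection{Charging to $\OPT$}

Fix an optimal decision tree $D^*$ and put $z(u)=w(G_{D^*,u})$, so that $\OPT(G)=\sum_u c(u)z(u)$. Given a threshold $\theta\in(0,1)$, define for each connected set $H$
$$
S^*_H=\{u\in H: z(u)>\theta\cdot w(H)\}.
$$
By Lemma~\ref{lem:first}, each $K\in H-S^*_H$ contains a vertex $u$ with $w(K)\le z(u)$. Since $u\notin S_H^*$, we get
\begin{equation}\label{eq:balanced}
w(K)\le\theta\cdot w(H)\qquad\text{for every }K\in H-S^*_H.
\end{equation}

\begin{lemma}\label{lem:charge}
Let $\gamma>0$. If every call of the recursive scheme satisfies
$$
w(H)\cdot c(S_H)\le\gamma\cdot\Delta_H(S_H)\cdot c(S^*_H),
$$
then $c_G(D)\le(\gamma/\theta)\cdot\OPT(G)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scheme} and the hypothesis,
$$
c_G(D)\le\gamma\sum_u c(u)\sum_{\text{calls }H:\ u\in S^*_H}\Delta_H(S_H).
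$$
It suffices to bound the inner sum by $z(u)/\theta$. The calls containing $u$ form a nested chain, and those with $u\in S^*_H$ are the ones of weight less than $z(u)/\theta$. If there are any, they form a final segment $H_1\supset\dots\supset H_m$ of the chain. For $i<m$ the set $H_{i+1}$ is a component of $H_i-S_{H_i}$, so $\Delta_{H_i}(S_{H_i})\le w(H_i)-w(H_{i+1})$. Also $\Delta_{H_m}(S_{H_m})\le w(H_m)$. The sum therefore telescopes to at most $w(H_1)<z(u)/\theta$.
\end{proof}

\section{Trees, target-independent costs}\label{sec:trees}

The only property of trees that the analysis needs is that progress is subadditive.

\begin{lemma}\label{lem:subadd}
If $H$ is a tree and $S\subseteq H$, then $\Delta_H(S)\le\sum_{u\in S}\Delta_H(u)$.
\end{lemma}
\begin{proof}
For $u\in S$, let $K_u$ be a heaviest component of $H-u$, or the empty set if $H=\{u\}$. Let $K$ be the set of vertices of $H$ lying in every $K_u$. An intersection of subtrees of a tree is connected or empty, and $K$ avoids $S$. So $K$ is empty or lies in a single component of $H-S$. Hence
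$$
\Delta_H(S)\le w(H\setminus K)\le\sum_{u\in S}w(H\setminus K_u)=\sum_{u\in S}\Delta_H(u).
$$
\end{proof}

\subsection{The greedy strategy}

\begin{theorem}\label{thm:main}
The Tree Search Problem with arbitrary weights and arbitrary target-independent costs has a $4$-approximation algorithm running in $O(n^2)$ time.
\end{theorem}
\begin{proof}
We call the following procedure on the input tree.

\medskip
\begin{algorithm}[H]
\caption{The greedy $4$-approximation for trees.}
\Fn{\FGreedy{$H$}}{
$v\gets$ a vertex of $H$ maximizing $\Delta_H(v)/c(v)$, where the ratio is $\infty$ if $c(v)=0$.

\Return the decision tree with root $v$ and subtrees \FGreedy{$K$} for $K\in H-v$.
}
\end{algorithm}
\medskip

This is the recursive scheme with $S_H=\{v\}$. The choice of $v$ gives $c(v)\Delta_H(u)\le c(u)\Delta_H(v)$ for all $u\in H$. Take $\theta=1/2$. By \eqref{eq:balanced} we have $\Delta_H(S^*_H)\ge w(H)/2$, so Lemma~\ref{lem:subadd} yields
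$$
w(H)\cdot c(v)\le 2\sum_{u\in S^*_H}c(v)\Delta_H(u)\le 2\sum_{u\in S^*_H}c(u)\Delta_H(v)=2\cdot\Delta_H(v)\cdot c(S^*_H).
$$
Lemma~\ref{lem:charge} with $\gamma=2$ now gives the ratio $\gamma/\theta=4$.

For the running time, root $H$ anywhere and compute the weights of all rooted subtrees. The components of $H-u$ are the subtrees of the children of $u$ and, unless $u$ is the root, the complement of the subtree of $u$. So all values $\Delta_H(u)$, and hence $v$, are found with $O(|H|)$ arithmetic operations. There are $n$ calls.
\end{proof}

\section{Graphs, target-independent costs}\label{sec:graphs}

Lemma~\ref{lem:subadd} fails already on cycles, so in general graphs we select whole cuts, as in \cite{Szy26}. A \textit{vertex cut} of $H$ is a partition $(A,S,B)$ of $H$, with empty parts allowed, such that no edge joins $A$ to $B$. Its \textit{ratio} is
$$
\alpha(A,S,B)=\frac{c(S)}{w(A\cup S)\cdot w(B\cup S)},
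$$
taken to be $\infty$ if the denominator vanishes. The Min-Ratio Vertex Cut Problem asks for a vertex cut of least ratio. We use the same subroutine as \cite{Szy26}.

\begin{theorem}[Feige, Hajiaghayi and Lee \cite{FHL08}]\label{thm:fhl}
For nonnegative $c$ and $w$, the Min-Ratio Vertex Cut Problem on $n$-vertex graphs can be approximated within a factor $O(\sqrt{\log n})$ in polynomial time.
\end{theorem}

\begin{theorem}
Suppose that the Min-Ratio Vertex Cut Problem has a polynomial-time $f_n$-approximation on graphs with at most $n$ vertices. Then GSP with target-independent costs has a polynomial-time $\frac{27}{4}f_n$-approximation. In particular, by Theorem~\ref{thm:fhl}, it has an $O(\sqrt{\log n})$-approximation.
\end{theorem}
\begin{proof}
Run the recursive scheme, and consider a call on $H$ with $W=w(H)$. If $W=0$, take $S_H=H$; the hypothesis of Lemma~\ref{lem:charge} is then trivial. Otherwise let $(A,S_H,B)$ be the cut returned by the given algorithm. Its ratio is finite, because that of $(\emptyset,H,\emptyset)$ is. As $H$ is connected, this forces $S_H\ne\emptyset$.

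Take $\theta=2/3$. Move the components of $H-S^*_H$ into a set $A^*$, heaviest first, until $w(A^*)\ge W/3$ or none is left. Let $B^*$ be the union of the remaining components, so that $w(B^*)\le 2W/3$. We also have $w(A^*)\le 2W/3$: either $A^*$ is a single component and \eqref{eq:balanced} applies, or all components are lighter than $W/3$. Thus $p=w(A^*\cup S^*_H)$ and $q=w(B^*\cup S^*_H)$ satisfy $p,q\ge W/3$ and $p+q\ge W$. Expanding $(p-W/3)(q-W/3)\ge0$ gives $pq\ge 2W^2/9$.

Each component of $H-S_H$ lies in $A$ or in $B$. So the smaller of $w(A\cup S_H)$ and $w(B\cup S_H)$ is at most $\Delta_H(S_H)$, while the larger is at most $W$. Therefore
$$
\frac{c(S_H)}{W\cdot\Delta_H(S_H)}\le\alpha(A,S_H,B)\le f_n\cdot\alpha(A^*,S^*_H,B^*)\le\frac{9f_n\cdot c(S^*_H)}{2W^2}.
$$
Lemma~\ref{lem:charge} applies with $\gamma=9f_n/2$ and gives the ratio $\gamma/\theta=27f_n/4$.
\end{proof}

\section{Trees, monotone costs}\label{sec:monotone}

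Let $T$ be a tree with monotone costs. We use the relaxation of \cite{Szy26}. It has variables $x_{u,v}\ge0$, standing for ``$u$ is queried when the target is $v$'', and constraints
\begin{equation}\label{eq:lp}
\sum_{u\in P_{v,v'}}\min\{x_{u,v},x_{u,v'}\}\ge1\qquad\text{for all }v,v'\in V(T),\text{ possibly equal}.
\end{equation}
For a subtree $H$, put $L_H(v)=\sum_{u\in H}c(u,v)\,x_{u,v}$.

\subsection{Rounding}

The choice of the root in the next proof is Golinsky's \cite{SKZ25}.

\begin{lemma}\label{lem:round}
Given $x\ge 0$ satisfying \eqref{eq:lp} and a subtree $H$ of $T$, one can build in polynomial time a decision tree $D$ for $H$ with $c_H(D,v)\le2L_H(v)$ for all $v\in H$.
\end{lemma}
\begin{proof}
We use induction on $|H|$. Each edge $ab$ splits $H$ into sides $A\ni a$ and $B\ni b$. Draw an arc from $a$ to $b$ if some $v\in B$ has $\sum_{u\in A}x_{u,v}<1/2$. No edge gets both arcs: for witnesses $v\in B$ and $v'\in A$, the left side of \eqref{eq:lp} would be at most $\sum_{u\in A}x_{u,v}+\sum_{u\in B}x_{u,v'}<1$. Hence there are fewer arcs than vertices, and some vertex $r$ has no outgoing arc. Make $r$ the root of $D$ and recurse on the components of $H-r$.

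The target $r$ pays $c(r,r)\le L_H(r)$, since \eqref{eq:lp} gives $x_{r,r}\ge1$. Now let $v\in K$ with $K\in H-r$. The choice of $r$ gives $\sum_{u\in H\setminus K}x_{u,v}\ge1/2$. Every $u\in H\setminus K$ has $r\in P_{u,v}$, so $c(r,v)\le c(u,v)$ by monotonicity. Therefore $c(r,v)\le2L_H(v)-2L_K(v)$. By induction the later queries cost at most $2L_K(v)$.
\end{proof}

\subsection{Average-case and worst-case searching}

\begin{theorem}
With monotone costs, both the average-case and the worst-case Tree Search Problem have polynomial-time $2$-approximation algorithms.
\end{theorem}
\begin{proof}
Minimize $\sum_v w(v)L_T(v)$, respectively $\max_v L_T(v)$, subject to \eqref{eq:lp}. With one auxiliary variable for each minimum and one for the maximum, this is a linear program of polynomial size.

Given any decision tree $D$, set $x_{u,v}=1$ if $v\in T_{D,u}$ and $x_{u,v}=0$ otherwise. Lemma~\ref{lem:first} applied to $P_{v,v'}$ shows that \eqref{eq:lp} holds, and $L_T(v)=c_T(D,v)$. So the value of the program is at most the optimal cost. Applying Lemma~\ref{lem:round} to an optimal solution, with $H=T$, gives a decision tree whose cost is at most twice this value.
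\end{proof}

\begin{thebibliography}{10}

\bibitem{AMO17}
H.~Angelidakis, Y.~Makarychev and V.~Oparin.
Algorithmic and hardness results for the hub labeling problem.
In \emph{SODA}, 2017. arXiv:1611.06605.

\bibitem{BGKK23}
B.~A. Berendsohn, I.~Golinsky, H.~Kaplan and L.~Kozma.
Fast approximation of search trees on trees with centroid trees.
In \emph{ICALP}, 2023.

\bibitem{CC17}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In \emph{SODA}, 2017. arXiv:1609.09548.

\bibitem{CKMM19}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn and C.~Mathieu.
Hierarchical clustering: objective functions and algorithms.
\emph{Journal of the ACM}, 66(4), 2019. arXiv:1704.02147.

\bibitem{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016. arXiv:1510.05043.

\bibitem{FHL08}
U.~Feige, M.~Hajiaghayi and J.~R. Lee.
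Improved approximation algorithms for minimum weight vertex separators.
\emph{SIAM Journal on Computing}, 38(2):629--657, 2008.

\bibitem{FLT04}
U.~Feige, L.~Lov\'asz and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica}, 40(4):219--234, 2004.

\bibitem{SKZ25}
Y.~Sadeh, H.~Kaplan and U.~Zwick.
Search trees on trees via LP.
arXiv:2501.17563, 2025.

\bibitem{Szy25}
M.~Szyfelbein.
Approximating the average-case graph search problem with non-uniform costs.
arXiv:2511.06564, 2025.

\bibitem{Szy26}
M.~Szyfelbein.
Average case graph searching in non-uniform cost models.
arXiv:2603.17916, 2026.

\end{thebibliography}

\end{document}
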